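\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}

\title[Discrete minimizers by induction]{Discrete minimizers of nonlocal interaction energies, one particle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carazzato, Pratelli and Topaloglu showed that, for a wide class of possibly singular kernels, the $n$-particle interaction energy attains its infimum for all large $n$. We give a short and elementary proof of this theorem, under the same assumptions, by induction on $n$. The proof does not use continuum minimizers, and it gives an explicit bound on the diameter of the optimal configurations. We also include short proofs of the accompanying convergence results.
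\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this note is the minimization of the energy
\[
\E_n(x_1,\ldots,x_n)=\frac1{n^2}\sum_{1\leq i\neq j\leq n}g(x_i-x_j)
\]
among all configurations of $n$ points of $\R^N$, not necessarily distinct. The kernel $g$ is real valued, except that $g(0)=+\infty$ is allowed. For large $n$ the problem is related to that of minimizing
\[
\E(\mu)=\iint g(x-y)\dd\mu(x)\dd\mu(y)
\]
in the set $\PP(\R^N)$ of probability measures; see~\cite{CR} for a survey.

If the kernel is attractive at large distances, no particle gains by escaping to infinity, and $\E_n$ has a minimizer for every $n$ (see~\cite[Section~1.2]{BL} and~\cite[Theorem~4.1]{CP}). For such kernels, bounds on the diameter which do not depend on $n$ were obtained by Carrillo, Chipot and Huang~\cite{CCH} for certain power laws, and by Ca\~nizo and Patacchini~\cite{CP} for a class of kernels less singular than the Newtonian one. If the kernel may repel at large distances, even existence is delicate. It was established by Carazzato, Pratelli and Topaloglu~\cite{CPT}, whose hypotheses we adopt:
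\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=4pt]
\item\label{H1} $g\in L^1_{\rm loc}(\R^N)$ is lower semicontinuous, and $\inf g>-\infty$;
\item\label{H2} $\liminf_{|x|\to\infty}g(x)\geq0$;
\item\label{H3} $g$ is continuous away from the origin, and for some $\bar r>0$ we have $g(y)\leq g(x)$ if $0<|x|\leq|y|<\bar r$;
\item\label{H4} $\E(\mu_0)<0$ for some $\mu_0\in\PP(\R^N)$.
\end{enumerate}
Passing to the even part of $g$ preserves the energies and the hypotheses, so we take $g$ even. We give new proofs of the three results of~\cite{CPT}, the last one being our main concern:
\begin{itemize}
\item Under~\ref{H1}, the functional $\E$ is the $\Gamma$-limit of $\E_n$ (Theorem~\ref{thm:gamma}, which is~\cite[Theorem~5]{CPT}).
\item Under~\ref{H1}, \ref{H2} and~\ref{H4}, asymptotically optimal configurations converge to minimizers of $\E$, up to subsequences and translations (Proposition~\ref{prop:limit}, which is~\cite[Proposition~6]{CPT}).
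\item Under~\ref{H1}--\ref{H4}, the infimum of $\E_n$ is attained for all large $n$ (Theorem~\ref{thm:existence}, which is~\cite[Theorem~10]{CPT} with the addition of an explicit diameter bound).
\end{itemize}

The existence proof in~\cite{CPT}, the only one known to us in this generality, goes through the continuum problem. There, $\Gamma$-convergence and concentration compactness produce a minimizer of $\E$. Its Euler--Lagrange conditions and the compactness of its support then give a region where its potential is negative. Finally, after proving weak convergence of the potentials, one moves all the distant particles to a grid in that region.

We work with finite configurations only, and combine two observations. First, if splitting the system in two is expensive, then every hyperplane crossing an almost optimal configuration passes near a fixed fraction of the particles, and this bounds the diameter. Second, adding \emph{one} particle to a minimizer of bounded diameter lowers the energy so much that splitting is expensive for $n+1$ particles as well. The theorem follows by induction.

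Several ingredients come from earlier work. Lemma~\ref{lem:fekete} is Fekete's classical monotonicity argument~\cite{F}; see also~\cite{K}. Measuring the cost of splitting by strict subadditivity, or \emph{binding}, inequalities is standard~\cite{L,BL}. Lemma~\ref{lem:slab} is in the spirit of~\cite{CCP,CP}, where diameters are estimated through local lower bounds on the mass. In Lemma~\ref{lem:insertion}, the idea of exploiting~\ref{H3} by stepping outwards from the edge of the cluster, and then averaging over the new position, is taken from~\cite[Lemma~9 and Theorem~10]{CPT}. What we add is the induction, together with forms of these two lemmas which need no information on continuum minimizers.

Section~\ref{sec:prelim} contains two elementary lemmas. The convergence results are proved in Section~\ref{sec:convergence}, and the existence theorem in Section~\ref{sec:existence}, which does not depend on Section~\ref{sec:convergence}.

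\section{Preliminaries}\label{sec:prelim}

Since we compare different numbers of particles, we drop the normalization. For a configuration $X=(x_1,\ldots,x_n)$ we set
\[
H(X)=\sum_{i<j}g(x_i-x_j)=\frac{n^2}2\,\E_n(X)\,,\qquad E_n=\inf_{X\in(\R^N)^n}H(X)\,,
\]
so that $E_1=0$. Throughout the note, $b>0$ is a constant such that $g\geq-b$.

\begin{lemma}\label{lem:fekete}
Assume~\ref{H1} and~\ref{H4}. Then every $E_n$ is finite, and there is $a>0$ such that
\begin{equation}\label{eq:asymp}
E_n=-an^2+o(n^2)\,.
\end{equation}
Moreover, $-2a\leq\inf\E$.
\end{lemma}
\begin{proof}
Let $n\geq2$. Integrating $H$ against $\mu^{\otimes n}$ gives $-b\leq E_n/\binom n2\leq\E(\mu)$ for every $\mu\in\PP(\R^N)$. A configuration of $n+1$ particles has $n+1$ subconfigurations of $n$ particles, and each pair belongs to $n-1$ of them. Hence $(n-1)E_{n+1}\geq(n+1)E_n$, that is, $E_n/\binom n2$ is nondecreasing. Its limit, which we call $-2a$, is at most $\inf\E<0$.
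\end{proof}

When~\ref{H2} also holds, we fix $R>0$ and $D$ such that
\begin{equation}\label{eq:RD}
g(z)\geq-\frac a4\quad\text{for }|z|\geq R\,,\qquad\qquad D=\frac{8bR}a\,.
\end{equation}
Consider a configuration $X$ of $n$ particles and a unit vector $e$. A level $t\in\R$ divides $X$ into the $k$ particles with $x_i\cdot e\leq t$ and the $l=n-k$ particles with $x_i\cdot e>t$. We say that $t$ is \emph{binding} if $k,l\geq1$ and
\begin{equation}\label{eq:binding}
H(X)\leq E_k+E_l-\frac a2\,kl\,.
\end{equation}

\begin{lemma}\label{lem:slab}
Assume~\ref{H1}, \ref{H2} and~\ref{H4}. For every $X$ and $e$, the set of binding levels has Lebesgue measure at most $D$.
\end{lemma}
\begin{proof}
Let $t$ be binding, and let $k'\leq k$ and $l'\leq l$ count the particles of the two groups which lie in the slab $S_t=\{x:|x\cdot e-t|\leq R\}$. Two particles of different groups are at distance at least $R$ unless both lie in $S_t$, so
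\[
H(X)\geq E_k+E_l-\frac a4\,kl-b\,k'l'\,.
\]
Comparing with~\eqref{eq:binding} we get $\frac{k'}k\cdot\frac{l'}l\geq\frac a{4b}$. Both factors are at most $1$, so both are at least $\frac a{4b}$, and $S_t$ contains at least $\frac{an}{4b}$ particles. On the other hand, the integral over all $t\in\R$ of the number of particles in $S_t$ equals $2Rn$. Thus the binding levels have measure at most $2Rn\cdot\frac{4b}{an}=D$.
\end{proof}

\section{Convergence of Energies and Minimizers}\label{sec:convergence}

In this section we identify a configuration with its empirical measure $\frac1n\sum_i\delta_{x_i}$, and we set $\E_n=+\infty$ on the rest of $\PP(\R^N)$. Recall that on $\PP(\R^N)$ the weak-$*$ topology agrees with the narrow one, and is induced by a metric $d$.

In the next proof, the lower bound is the usual truncation argument, as in~\cite{CPT}. For the upper bound we replace the partition constructed there by independent sampling. This is a known device, used for instance by Garc\'ia-Zelada~\cite{GZ}, who also proves a general $\Gamma$-convergence result.

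\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Assume~\ref{H1}, and let $\mu\in\PP(\R^N)$. Then $\liminf\E_n(\pi_n)\geq\E(\mu)$ for every sequence $\pi_n\weakstar\mu$ in $\PP(\R^N)$, and $\limsup\E_n(\pi_n)\leq\E(\mu)$ for some such sequence.
\end{theorem}
\begin{proof}
\emph{Step 1.} If $\pi_n\weakstar\mu$, then $\pi_n\otimes\pi_n\to\mu\otimes\mu$ narrowly. For every $M>0$ we have
\[
\E_n(\pi_n)\geq\iint\min\{g(x-y),M\}\dd\pi_n(x)\dd\pi_n(y)-\frac Mn\,,
\]
and the integrand is bounded and lower semicontinuous. The first claim follows by letting $n\to\infty$ and then $M\to\infty$. The same argument applies along subsequences.

\smallskip
\noindent\emph{Step 2.} We may suppose $\E(\mu)<+\infty$. Let $y_1,y_2,\ldots$ be independent random points with law $\mu$, and let $\sigma_n=\frac1n\sum_{i\leq n}\delta_{y_i}$. The law of large numbers, applied to a countable dense subset of $C_c(\R^N)$, gives $d(\sigma_n,\mu)\to0$ almost surely. Hence there are $\eps_n\to0$ such that the events $\{d(\sigma_n,\mu)\leq\eps_n\}$ have probabilities $p_n\to1$. The random variable $\E_n(\sigma_n)+b$ is nonnegative, with mean $(1-\frac1n)\E(\mu)+b$. Therefore, for large $n$, some realization $\pi_n$ of $\sigma_n$ satisfies
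\[
d(\pi_n,\mu)\leq\eps_n\,,\qquad\E_n(\pi_n)+b\leq\frac{(1-\frac1n)\E(\mu)+b}{p_n}\,.\qedhere
\]
\end{proof}

Compactness of asymptotically optimal configurations comes directly from Lemma~\ref{lem:slab}.

\begin{prop}\label{prop:limit}
Assume~\ref{H1}, \ref{H2} and~\ref{H4}. Then $\lim_{n\to\infty}(\inf\E_n)=\min\E=-2a$. Moreover, if $\E_n(\pi_n)\to-2a$, possibly along a subsequence of indices, then suitable translates of the $\pi_n$ are precompact in $\PP(\R^N)$, and all their limit points minimize $\E$.
\end{prop}
\begin{proof}
By~\eqref{eq:asymp} we have $\inf\E_n\to-2a$, so sequences $\pi_n$ as in the statement exist. For large $n$, the measure $\pi_n$ corresponds to a configuration $X^n$, which we translate so that $0$ is a median of each coordinate. Fix $\theta>0$, and let $e$ be a coordinate vector or its opposite. Suppose that, for infinitely many $n$, at least $\theta n$ particles of $X^n$ satisfy $x\cdot e>2D$. Then every level $t\in[0,2D]$ has $k\geq n/2$ and $l\geq\theta n$. Since~\eqref{eq:asymp} gives $\max_{j\leq n}|E_j+aj^2|=o(n^2)$, we have
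\[
H(X^n)-E_k-E_l=-2akl+o(n^2)
\]
uniformly in $t$. So all these levels are binding for large $n$, contrary to Lemma~\ref{lem:slab}.

It follows that $\pi_n([-2D,2D]^N)\to1$, so the sequence is tight, hence precompact. By Theorem~\ref{thm:gamma} and Lemma~\ref{lem:fekete}, every limit point $\mu$ satisfies $\E(\mu)\leq-2a\leq\inf\E$.
\end{proof}

\section{Existence of Discrete Minimizers}\label{sec:existence}

We begin with the property that will be propagated by the induction. Set
\[
u_n=\frac{E_n}n+\frac{an}2\,,
\]
and call an index $n$ \emph{good} if $u_n\leq u_k$ for all $1\leq k\leq n$. By~\eqref{eq:asymp} we have $u_n\to-\infty$, so there are infinitely many good indices. The next statement therefore already contains~\cite[Proposition~8]{CPT}, which gives minimizers for infinitely many $n$ when $g$ vanishes at infinity.

\begin{prop}\label{prop:good}
Assume~\ref{H1}, \ref{H2} and~\ref{H4}. If $n$ is good, then $\E_n$ has a minimizer, and all its minimizers have diameter at most $D$.
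\end{prop}
\begin{proof}
Whenever $k,l\geq1$ and $k+l=n$, we have
\[
E_k+E_l=ku_k+lu_l-\frac a2\,(k^2+l^2)\geq nu_n-\frac a2\,(k^2+l^2)=E_n+akl\,.
\]
Hence a configuration $X$ with $H(X)\leq E_n+a/2$ satisfies~\eqref{eq:binding} for all such $k$ and $l$. In any direction $e$, all the levels strictly between $\min_ix_i\cdot e$ and $\max_ix_i\cdot e$ are then binding, so $X$ has diameter at most $D$ by Lemma~\ref{lem:slab}. Thus minimizing sequences are bounded up to translations, and the infimum is attained because $H$ is lower semicontinuous.
\end{proof}

In view of~\eqref{eq:asymp}, one expects an additional particle to change the minimal energy by about $-2an$. If $g(0)$ is finite, this is achieved by placing it on top of an existing one. Otherwise, we place it slightly beyond a particle which has almost all the others behind it, so that~\ref{H3} works in our favor.

\begin{lemma}\label{lem:insertion}
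Assume~\ref{H1}--\ref{H4}. If $n$ is large enough and $\E_n$ has a minimizer of diameter at most $D$, then
\[
E_{n+1}-E_n\leq-\frac74\,an\,.
\]
\end{lemma}
\begin{proof}
Let $X=(x_1,\ldots,x_n)$ be such a minimizer. If $g(0)<+\infty$, we choose $i$ with $\sum_{j\neq i}g(x_i-x_j)\leq2E_n/n$ and add a particle at $x_i$. This gives
\[
E_{n+1}-E_n\leq\frac{2E_n}n+g(0)=-2an+o(n)\,,
\]
which is enough. From now on we suppose that $g(0)=+\infty$.

\smallskip
\noindent\emph{Step 1.} Fix a unit vector $e$, and let $K=\{z:|z|\leq D,\ z\cdot e\geq0\}$. We show that there is a ball $U\subset B_1$, independent of $n$, such that
\begin{equation}\label{eq:shift}
g(z+w)\leq g(z)+\frac a{10}\qquad\text{for all }z\in K,\ w\in U\,.
\end{equation}
If $0<\delta<\min\{1,\bar r/4\}$ is small enough, then $g(z+\delta e)\leq g(z)+a/20$ for all $z\in K$. Indeed, this is trivial for $z=0$. For $0<|z|<\bar r/2$ it follows from~\ref{H3}, because $|z|\leq|z+\delta e|<\bar r$. For $|z|\geq\bar r/2$ it follows from the uniform continuity of $g$ on compact subsets of $\R^N\setminus\{0\}$. Since the compact set $K+\delta e$ does not contain the origin, uniform continuity now gives~\eqref{eq:shift} for a small ball $U$ centered at $\delta e$.

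We also set $C=|U|^{-1}\int_{B_{D+1}}|g|$. This constant is finite by~\ref{H1}, and it bounds the average of $g(z+\cdot)$ over $U$ whenever $|z|\leq D$.

\smallskip
\noindent\emph{Step 2.} Define $\theta\in(0,1)$ by $(a+C)\theta=a/10$, let $k=\lfloor(1-\theta)n\rfloor$, and label the particles so that $x_1\cdot e\leq\dots\leq x_n\cdot e$. Since
\[
\sum_{i>k}\,\sum_{j<i}g(x_i-x_j)=H(X)-H(x_1,\ldots,x_k)\leq E_n-E_k\,,
\]
there is an index $i>k$ for which, by~\eqref{eq:asymp},
\[
\sum_{j<i}g(x_i-x_j)\leq\frac{E_n-E_k}{n-k}=-(2-\theta)an+o(n)\,.
\]
We add a particle at $x_i+w$ and average over $w\in U$. For $j<i$ we have $x_i-x_j\in K$, so~\eqref{eq:shift} applies. There are at most $n-k$ indices $j\geq i$, and each contributes at most $C$. Therefore
\[
\begin{split}
E_{n+1}-E_n&\leq\sum_{j=1}^n\frac1{|U|}\int_Ug(x_i-x_j+w)\dd w\\
&\leq-(2-\theta)an+\frac{an}{10}+C\theta n+o(n)=-\frac95\,an+o(n)\,.
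\end{split}
\]
The error terms do not depend on $X$, and $9/5>7/4$, so the lemma is proved.
\end{proof}

It remains to carry out the induction.

\begin{theorem}\label{thm:existence}
Assume~\ref{H1}--\ref{H4}. For all sufficiently large $n$ the energy $\E_n$ has a minimizer, and the diameter of every minimizer is at most the constant $D$ in~\eqref{eq:RD}.
\end{theorem}
\begin{proof}
If $n$ is good and large, then Proposition~\ref{prop:good} allows us to apply Lemma~\ref{lem:insertion}. Together with~\eqref{eq:asymp}, it gives
\[
(n+1)(u_{n+1}-u_n)=E_{n+1}-E_n-\frac{E_n}n+\frac{a(n+1)}2\leq\Big(-\frac74+1+\frac12\Big)an+o(n)\,.
\]
Hence there is $n_0\in\N$ such that every good $n\geq n_0$ satisfies $u_{n+1}<u_n$, so that $n+1$ is good too. Since there are infinitely many good indices, one of them exceeds $n_0$, and then all the following ones are good. Proposition~\ref{prop:good} applies to each of them.
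\end{proof}

\begin{remark}
Assumption~\ref{H3} and the local integrability of $g$ entered only in Lemma~\ref{lem:insertion}, and only in the case $g(0)=+\infty$. Consequently, if $g(0)$ is finite, Theorem~\ref{thm:existence} holds for every lower semicontinuous kernel which is bounded from below and satisfies~\ref{H2} and~\ref{H4}.
\end{remark}

\end{document}
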